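\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\En}{\mathsf{En}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cred}[2]{\langle #1,#2\rangle}

\title{\bf Stochastic Energy Games are Approximable\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

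\begin{document}
\maketitle

\begin{abstract}
Stochastic energy games are turn-based stochastic games with $d$ counters, which one player has to keep non-negative while satisfying a parity condition. Their values were known to be approximable when there is a single counter, no randomness, or no player. We show that they are approximable in general, and that it is decidable whether a value is zero. The limit of the value under growing initial credit is a computable rational number, and comparing it with a threshold is coNP-complete.
\end{abstract}

\section{Introduction}

\paragraph{The model.}
In an energy game two players, Max and Min, move a token along the edges of a finite graph. Each edge adds an integer vector to $d$ counters, which stand for resources such as fuel or money. Max has to keep all counters non-negative forever, and he may also have to satisfy a parity condition. In a \emph{stochastic} energy game some moves are made at random. One then asks for the \emph{value}, the probability of success that Max can secure from a given initial credit. These games can also be read as stochastic games on vector addition systems with states (VASS) that terminate when a counter becomes negative. Markov decision processes (MDPs) are the case where Min has no choices.

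\paragraph{Previous results on energy games.}
Without randomness, games of arbitrary dimension were solved in \cite{BJK10}. Finding the winner for a given credit is 2EXPTIME-complete \cite{CS14,JLS15}, also with a parity condition \cite{CJLS17}. Whether some credit suffices is coNP-complete \cite{VCD15,CRR14}.

With randomness, most results concern a single counter. Values of such games were shown to be approximable in \cite{BBEK13}, and \cite{DM23} added parity conditions. Almost-sure winning is in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{MSTW21}.

Much less is known when randomness meets several counters. If there are no players, the probability that some counter runs out can be approximated \cite{BKKNK14}. For MDPs there are results on linear expected termination time \cite{BCKNV19}, on qualitative reachability of control states \cite{ACMSS16}, and on one counter combined with mean-payoff constraints \cite{DM24}. Multi-dimensional mean-payoff objectives can be handled even in stochastic games \cite{CD16}, but they ignore the fluctuations that exhaust a counter. To our knowledge, approximability of the value has been open for every $d\ge2$, already for MDPs without a parity condition.

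\paragraph{Our contribution.}
We show that the value can be approximated for every $d$, and that both players have computable near-optimal strategies with finite memory. We also decide whether the value is zero, and we compute exactly its limit for large credit. The threshold problem for this limit is coNP-complete, as it is without randomness.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & no randomness & no players & MDPs and games\\ \hline
one counter & decidable \cite{CD12} & approximable \cite{BBEK13} & approximable \cite{BBEK13,DM23}\\ \hline
$d$ counters & 2EXPTIME-complete \cite{CJLS17} & approximable \cite{BKKNK14} & \textbf{approximable}\\ \hline
\end{tabular}
\end{center}

The proof uses a game that resembles, and is named after, the \emph{Slope Game} by which Hofman, Lasota, Mayr and Totzke \cite{HLMT13} analyse simulation between one-counter nets. That game is played on the finite control graph, in phases. Each phase compares the effect of a cycle with a slope and leaves less room for the next phase. Winning strategies are then replayed on the real counters by means of rollbacks. Our game also has phases, with end components in the place of cycles. The difficulty here is that chance has two roles. A counter that can drift upwards feels only the average of the random moves. For a counter that is caught in a belt, every unlucky sequence eventually occurs. Our Slope Game finds out which counters are of which kind.

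Several ingredients are borrowed. Half-space games for deterministic energy games of higher dimension are due to \cite{JLS15}, and recursive decomposition by linear programming goes back to \cite{KS88}. Turning linear potentials into martingales follows \cite{BBEK13,BCKNV19}. Alternating long profitable stretches with repairs is used in \cite{DM24}. The interleaving of strategies in Lemma~\ref{lem:interleave} is a standard argument for energy games \cite{BJK10,VCD15}, the restriction to value-preserving moves is as in \cite{GH08}, and the induction on counters in Section~\ref{sec:approx} is in the style of \cite{Rac78}.

\section{Problem Statement}

We write $[d]=\{1,\dots,d\}$. Vectors are compared componentwise, $x|_S$ is the restriction of $x$ to the coordinates in $S$, and $\one$ is the all-ones vector.

\begin{definition}[Stochastic Energy Games]
A \emph{game} of dimension $d$ is a finite directed multigraph $(V,E)$ without dead ends, in which every vertex belongs to Max, belongs to Min, or is random. Every edge $e$ has an \emph{effect} $w(e)\in\Z^d$ and a \emph{priority} in $\N$. The edges leaving a random vertex carry positive rational probabilities $P(e)$ that sum to $1$. All numbers are given in binary. The game is an \emph{MDP} if every vertex of Min has just one outgoing edge.
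\end{definition}

A \emph{play} is an infinite path $v_0e_1v_1e_2\dots$. We put $W_n=w(e_1)+\dots+w(e_n)$, and write $\Inf$ for the set of edges that occur infinitely often. A \emph{strategy} assigns a distribution on outgoing edges to each finite path that ends in a vertex of its player. It has \emph{finite memory} if these distributions are rational and depend only on the current vertex and on the state of a finite automaton that reads the play. It is \emph{positional} if it fixes one edge at each vertex. Fixing a positional strategy $\tau$ of Min in a game $G$ yields an MDP $G_\tau$.

The \emph{value} of a Borel set $O$ of plays from $v$ is $\sup_\sigma\inf_\tau\Pr_v^{\sigma,\tau}(O)$, where $\sigma$ and $\tau$ range over the strategies of Max and Min. The supremum and the infimum may be exchanged \cite{Mar98,MS98}. A strategy is \emph{$\eps$-optimal} if it secures the value up to $\eps$ against every strategy of the opponent.

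Let $\Par$ be the set of plays for which the largest priority in $\Inf$ is even. For a \emph{credit} $c\in\N^d$, let $\En(c)$ be the set of plays with $c+W_n\ge0$ for all $n$. We write $\val(v,c)$ for the value of $\En(c)\cap\Par$ from $v$. It is monotone in $c$.

\medskip
\begin{tabular}{ll}
\multicolumn{2}{l}{\bf Value Approximation for Stochastic Energy Games}\\ \hline
\sc Input: & A game, a vertex $v$, a credit $c$ and a rational $\eps>0$.\\
\sc Output: & A rational $q$ with $|q-\val(v,c)|\le\eps$.
\end{tabular}
\medskip

\begin{theorem}\label{thm:main}
The Value Approximation Problem is algorithmically solvable. Moreover, one can compute $\eps$-optimal finite-memory strategies for both players.
\end{theorem}

\begin{remark}
Comparing the value exactly with a threshold is at least as hard as the Positivity Problem for linear recurrence sequences, already for MDPs with one counter \cite{PB24}. Approximation with $\eps<1/2$ is 2EXPTIME-hard, since games without random vertices have values $0$ and $1$ only. We claim no upper complexity bound for Theorem~\ref{thm:main}.
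\end{remark}

\paragraph{Outline of the proof.}
We first suppose that all counters are large, so that it only matters whether they stay bounded from below. For MDPs this question is decided by the Slope Game, and a win of Max in it translates into a finite-memory strategy that rarely needs much credit. Interleaving such strategies extends the result to games. We then admit small counters one at a time. While they remain small they can be stored in the vertices of a finite game, and once one of them is large the induction hypothesis applies.

\section{Games with Large Credit}

\begin{definition}[Limit Value]
Let $\Lim=\Par\cap\bigcup_{c}\En(c)$. These are the plays that satisfy the parity condition and in which every coordinate of $W_n$ is bounded from below. The \emph{limit value} $\val^\infty(v)$ is the value of $\Lim$ from $v$.
\end{definition}

Clearly $\val(v,c)\le\val^\infty(v)$. The following theorem says that the gap closes as $c$ grows, at a rate that can be computed.

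\begin{theorem}[Limit Theorem]\label{thm:limit}
The limit values of a game are rational and computable. Furthermore:
\begin{enumerate}
\item For every vertex $v$ one can compute a positional strategy of Min that keeps the probability of $\Lim$ from $v$ at most $\val^\infty(v)$.
\item For every rational $\eps>0$ one can compute $K\in\N$ and, for every vertex $v$, a finite-memory strategy of Max that secures $\En(K\one)\cap\Par$ from $v$ with probability at least $\val^\infty(v)-\eps$.
\item Deciding whether $\val^\infty(v)\ge r$, for a given rational $r$, is coNP-complete.
\end{enumerate}
\end{theorem}

The proof relies on two published results.

\begin{fact}[\cite{VCD15,CRR14}]\label{fact:det}
Given a game without random vertices and a vertex $v$, it is coNP-complete to decide whether there is a credit $c$ such that Max can enforce $\En(c)\cap\Par$ from $v$.
\end{fact}

\begin{fact}[\cite{GK23}]\label{fact:pos}
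Let $O$ be a Borel set of infinite sequences of edge labels. Suppose that membership in $O$ is unaffected by adding or removing finite prefixes, and that every shuffle of two members of $O$ is in $O$. Then in every finite turn-based stochastic game in which Max maximises the probability of $O$, Min has an optimal positional strategy.
\end{fact}

Fact~\ref{fact:pos} applies to $\Lim$. Indeed, the effect of a prefix of a shuffle is the sum of the effects of prefixes of its two parts, and the larger of two even priorities is even.

\section{Proof of the Limit Theorem}\label{sec:proof}

Most of the work concerns MDPs, where we regard the vertices of Min as vertices of Max. The choices of Min return in Section~\ref{sec:games}.

\begin{definition}[End Component, Pattern, Confined]
An \emph{end component} is a finite non-empty set $C$ of edges that forms a strongly connected graph and contains all edges leaving the random vertices of this graph. It is \emph{even} if its largest priority is even.

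For $S\subseteq[d]$, the \emph{$S$-lift} of an MDP has the vertices $V\times\Z^S$. For every edge $e$ from $u$ to $u'$ and every $z\in\Z^S$, it has a copy of $e$ from $(u,z)$ to $(u',z+w(e)|_S)$. Owners and probabilities are inherited. An \emph{$S$-pattern} is an end component of the $S$-lift. An end component of the MDP is \emph{$S$-confined} if it is the projection of an $S$-pattern.
\end{definition}

Patterns are finite by definition. So $C$ is $S$-confined if Max can tour all of $C$ forever while the counters in $S$ stay in a fixed range, whatever chance does.

\begin{definition}[Slope]\label{def:slope}
Let $C$ be an end component and $S\subseteq[d]$. A vector $\lambda\in\Q^d$ is a \emph{slope} for $(C,S)$ if the following hold.
\begin{enumerate}
\item $\lambda_i\ge0$ for all $i\notin S$, and $\lambda_i>0$ for some $i\notin S$.
\item There is a \emph{potential} $\varphi:V\to\Q$ such that the numbers
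\[
\delta(e)=\lambda\cdot w(e)+\varphi(u')-\varphi(u)\qquad\text{for $e$ from $u$ to $u'$}
\]
satisfy $\delta(e)\le0$ for every $e\in C$ that leaves a vertex of Max, and $\sum_{e\text{ leaves }u}P(e)\delta(e)\le0$ for every random vertex $u$ of $C$.
\end{enumerate}
\end{definition}

For $d=2$, think of $\lambda$ as the normal of a line through the origin. The second condition says that every way of cycling through $C$ has its average effect on or behind this line.

\subsection{Slope Game}

Suppose that Max wants to stay in $C$, and that Min exhibits a slope $\lambda$. Then $\lambda\cdot W_n$ cannot grow on average, and it must not fall indefinitely. It will therefore stay in a belt between two parallel hyperplanes. A counter with $\lambda_i>0$ can then rise only at the expense of others, so it is bounded from both sides. Max now has to find a part of $C$ where he can live with this restriction.

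\begin{definition}[Slope Game]
The positions of the \emph{Slope Game} on an MDP are pairs $(D,S)$, where $D$ is a set of edges and $S\subseteq[d]$. A \emph{phase} that starts in $(D,S)$ consists of two moves.
\begin{enumerate}
\item Max chooses an even, $S$-confined end component $C\subseteq D$.
\item Min chooses a slope $\lambda$ for $(C,S)$.
\end{enumerate}
A player who cannot move loses. Otherwise the next phase starts in $(C,\,S\cup\{i:\lambda_i\ne0\})$.

A set $D$ is \emph{good} if Max wins from $(D,\empty\emptyset)$. An end component $C$ is \emph{final} if, for some $S$, it is even and $S$-confined and $(C,S)$ has no slope.
\end{definition}

Every completed phase enlarges $S$. Hence there are at most $d+1$ phases, and every position is won by one of the players. A play won by Max ends with a final end component, so every good set contains one.

\begin{example}
Max has one vertex and a choice of two lotteries, both of which return to it. The first has effect $(1,-1)$ with probability $2/3$ and effect $(-1,1)$ otherwise. In the second the probabilities are swapped. All priorities are $0$. For each fixed $\lambda\ge0$, Max can almost surely keep $\lambda\cdot W_n$ bounded from below, so no single direction explains a loss. Yet he loses the Slope Game. Min opens with the slope $(1,1)$, and no end component is $\{1,2\}$-confined. Indeed, the sum of the counters is constant, and a long enough unlucky run eventually exhausts one of them.
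\end{example}

The next three lemmas are the core of the argument. They are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:np}
Deciding whether Min wins the Slope Game from a given position of a given MDP is in NP.
\end{lemma}

\begin{lemma}\label{lem:min}
Suppose that Min wins the Slope Game from $(D,S)$. Then the event
\[
B(D,S)\;=\;\Lim\ \cap\ \{\Inf\subseteq D\}\ \cap\ \{W_n|_S\text{ is bounded}\}
\]
has probability $0$ under every strategy of Max and from every vertex.
\end{lemma}

Call a finite-memory strategy of Max \emph{safe from $v$} if it ensures $\Par$ almost surely from $v$, and for every $\eps>0$ there is a $K$ such that it ensures $\En(K\one)$ with probability at least $1-\eps$. In a game, both conditions must hold against all strategies of Min, with the same $K$. When we say that a safe strategy can be computed, this includes an algorithm that finds $K$ from $\eps$.

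\begin{lemma}\label{lem:max}
Given a good set $D$, one can compute a final end component $C\subseteq D$ and, for each vertex $v$ of $C$, a strategy that is safe from $v$.
\end{lemma}

These lemmas solve MDPs. Recall that every end component lies in a unique maximal one. A \emph{bottom component} is an end component that contains all edges leaving its vertices.

\begin{lemma}\label{lem:mdp}
The following hold in every MDP.
\begin{enumerate}
\item $\val^\infty(v)$ is the maximal probability of reaching a good maximal end component from $v$.
\item If all bottom components are good, then a safe strategy can be computed from every vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Under any strategy, $\Inf$ is almost surely an end component. By Lemma~\ref{lem:min} with $S=\emptyset$, almost every play in $\Lim$ thus ends up in a good maximal end component. Conversely, once inside such a component, Max can choose among its edges uniformly at random until he meets the final end component of Lemma~\ref{lem:max}. This happens almost surely, and a safe strategy then ensures $\Lim$ almost surely. This proves Point~1.

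For Point~2, fix a final end component in each bottom component. Max moves uniformly at random until he meets one of them, and then applies Lemma~\ref{lem:max}. One can compute an $m$ such that the first stage takes more than $m$ steps with probability at most $\eps/2$. It suffices to add the largest possible loss in $m$ steps to the credit that the second stage needs for error $\eps/2$.
\end{proof}

\subsection{From MDPs to Games}\label{sec:games}

\begin{lemma}\label{lem:interleave}
Suppose that for every positional strategy $\tau$ of Min, all bottom components of $G_\tau$ are good. Then a safe strategy in $G$ can be computed from every vertex.
\end{lemma}
\begin{proof}
We use induction on the number of edges that leave vertices of Min. If $G$ is an MDP, Lemma~\ref{lem:mdp} applies. Otherwise some vertex $x$ of Min has at least two outgoing edges. Split them into non-empty sets $E_1,E_2$, and let $G_k$ be the game that keeps only $E_k$ at $x$. Given $v$, the induction hypothesis provides strategies $\sigma_1$, safe from $v$ in $G_1$, and $\sigma_2$, safe from $x$ in $G_2$.

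Cut a play of $G$ from $v$ at its visits to $x$. The segment before the first visit and the segments that start with an edge of $E_1$ concatenate to a path in $G_1$ from $v$, called thread~$1$. The other segments concatenate to a path in $G_2$ from $x$, called thread~$2$. During a segment of thread $k$, Max applies $\sigma_k$ to that thread. This requires the two memories and one more bit.

Fix a strategy of Min in $G$. Thread $k$ is distributed like an initial part of a play of $\sigma_k$ against the following strategy of Min in $G_k$. She simulates the other thread with private coins, and continues arbitrarily if that simulation never hands back control. By Kuhn's theorem, private coins do not add to the power of randomised strategies. So thread $k$ is almost surely finite or in $\Par$. Also, for a computable $K_k$, all its prefixes have effect at least $-K_k\one$ with probability at least $1-\eps/2$.

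The set $\Inf$ of the play is the union of those of the threads, so $\Par$ holds almost surely. Every $W_n$ is the sum of the effects of a prefix of each thread, so $\En((K_1+K_2)\one)$ holds with probability at least $1-\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

By Fact~\ref{fact:pos}, $\val^\infty(v)$ is the least of the limit values of $v$ in the finitely many MDPs $G_\tau$. Maximal reachability probabilities in MDPs are rational and computable in polynomial time. Hence Lemmas~\ref{lem:np} and~\ref{lem:mdp} allow us to compute $\val^\infty(v)$ and an optimal $\tau$. This gives the first claim and Point~1.

\paragraph{Point 2.}
Write $g=\val^\infty$. Since $\Lim$ does not depend on finite prefixes, $g(u)$ is the maximum, minimum or average of $g$ over the successors of $u$, according to the owner of $u$. Obtain $G'$ from $G$ in two steps. Delete the edges of Max along which $g$ decreases. Then replace the outgoing edges of each vertex with $g(u)=0$ by a single loop of effect $0$ and priority $0$.

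We claim that $G'$ satisfies the assumption of Lemma~\ref{lem:interleave}. Let $D$ be a bottom component of some $G'_\tau$. If $D$ is one of the new loops then it is good, because Max can choose it in every phase. Otherwise $g$ is positive on $D$. The set of vertices of $D$ where $g$ is largest is closed under the edges of $D$. Hence $g$ has a constant value $a>0$ on $D$.

Suppose that $D$ is not good, and let Min play $\tau$ in $G$ from a vertex of $D$. By Lemma~\ref{lem:min}, almost no play that stays in $D$ is in $\Lim$. A play can leave $D$ only through a deleted edge of Max. The targets of these edges have limit values at most $a'$, for some $a'$ with $0\le a'<a$, and there Min can switch to a near-optimal strategy. So the limit value on $D$ is at most $a'$. This contradiction proves the claim.

Let Max follow, in $G$, a strategy that is safe from $v$ in $G'$, until the play reaches a vertex with $g=0$. Up to that time, $g(v_n)$ is a submartingale with values in $[0,1]$. Such a vertex is therefore reached with probability at most $1-g(v)$. If $K$ is the credit that the safe strategy needs for error $\eps$, then $\En(K\one)\cap\Par$ has probability at least $g(v)-\eps$. We take the largest $K$ over all $v$.

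\paragraph{Point 3.}
To verify $\val^\infty(v)<r$, guess a positional $\tau$ and some maximal end components of $G_\tau$, together with proofs that they are not good (Lemma~\ref{lem:np}). Then check that the maximal probability of reaching one of the other maximal end components is less than $r$. This test is sound and complete by Lemma~\ref{lem:mdp} and Fact~\ref{fact:pos}.

For hardness, take a game without random vertices. All $\val(v,c)$ are $0$ or $1$, so by Point~2, $\val^\infty(v)=1$ holds exactly if some credit suffices. This is coNP-hard by Fact~\ref{fact:det}.\qed

\section{The Value is Approximable}\label{sec:approx}

We interpolate between $\Lim$ and $\En(c)\cap\Par$ by treating only some of the counters exactly. For $J\subseteq[d]$ and $c\in\N^J$, let
\[
O_J(c)\;=\;\Lim\ \cap\ \{c+W_n|_J\ge0\text{ for all }n\}.
\]
Thus $O_\emptyset=\Lim$ and $O_{[d]}(c)=\En(c)\cap\Par$. We write $\cred cK$ for the credit that equals $c$ on $J$ and $K$ elsewhere. For all $K$ and all $j\in J$,
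\begin{equation}\label{eq:incl}
\En(\cred cK)\cap\Par\ \subseteq\ O_J(c)\ \subseteq\ O_{J\setminus\{j\}}(c|_{J\setminus\{j\}}).
\end{equation}

\paragraph{Storing small counters in the vertices.}
Fix $J\ne\emptyset$ and an integer $L\ge1$. A pair $(v,c)\in V\times\N^J$ is \emph{low} if $c_j<L$ for all $j\in J$, and \emph{high} otherwise. An \emph{exit} is a high pair that can be reached from a low pair by one edge. There are finitely many exits. Given a rational $q(x)\in[0,1]$ for each exit $x$, we build a finite game $H$ of dimension $d$.

The low pairs are vertices of $H$, and they inherit owners, edges, effects, priorities and probabilities from $G$. We add a winning and a losing sink, with loops of effect $0$ and priorities $0$ and $1$, respectively. An edge that makes a counter in $J$ negative leads to the losing sink. Each exit $x$ becomes a random vertex. It moves to the winning sink with probability $q(x)$ and to the losing sink otherwise, with effect $0$. Let $h(v,c)$ be the limit value of $(v,c)$ in $H$.

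Apply the Limit Theorem to $H$ with error $\eta$. Let $K_H$ be the resulting credit, and put $K=K_H+L$. We read the strategies obtained for a low pair $(v,c)$ as finite-memory strategies in $G$ from $v$, with credit $\cred cK$. To state what they achieve we need three events.
\begin{itemize}
\item $X_x$: the play passes through low pairs only until it arrives at the exit $x$.
\item $X_\infty$: the play passes through low pairs forever and lies in $\Lim$.
\item $Y$: all counters outside $J$ stay at least $L$ up to and including the arrival at an exit, or forever if there is none.
\end{itemize}
Against every opponent, the strategies of Min and Max guarantee, respectively,
\begin{align}
\Pr(X_\infty)+\textstyle\sum_x q(x)\Pr(X_x)&\ \le\ h(v,c),\label{eq:min}\\
\Pr(X_\infty\cap Y)+\textstyle\sum_x q(x)\Pr(X_x\cap Y)&\ \ge\ h(v,c)-\eta.\label{eq:max}
\end{align}
Every play in $O_J(c)$ lies in $X_\infty$ or in some $X_x$. Every play in $X_\infty\cap Y$ lies in $\En(\cred cK)\cap\Par$. A play in $X_x\cap Y$, where $x=(v',c')$, arrives at $v'$ with counters at least $\cred{c'}L$, and none of them has been negative before.

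\begin{lemma}\label{lem:induction}
For every $J\subseteq[d]$ and rational $\eps>0$ one can compute $K\in\N$ with the following property. For every $v\in V$ and $c\in\N^J$ one can compute a rational $q\in[0,1]$ and finite-memory strategies from $v$ such that
\begin{enumerate}
\item Max secures $\En(\cred cK)\cap\Par$ with probability at least $q-\eps$, and
\item Min keeps the probability of $O_J(c)$ at most $q+\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|J|$. The case $J=\emptyset$ is the Limit Theorem. Otherwise apply the induction hypothesis to all sets $J\setminus\{j\}$, with error $\eta=\eps/2$. Let $L\ge1$ be at least as large as all the resulting constants.

Suppose that $(v,c)$ is high, say $c_j\ge L$. Take the number $q$ and the strategies that the induction hypothesis gives for $v$ and $c|_{J\setminus\{j\}}$. The credit that Max needs is at most $\cred cL$, and the strategy of Min works for $O_J(c)$ by~\eqref{eq:incl}. So both claims hold with error $\eta$, for every $K\ge L$.

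In particular, this defines a number $q(x)$ and two strategies for each exit $x$. Build $H$ from these numbers and put $K=K_H+L$. For a low pair $(v,c)$, let $q=h(v,c)$. Each player follows the strategy from $H$, and on arrival at an exit switches to the strategy for that exit. By~\eqref{eq:max}, Max succeeds with probability at least
\[
\Pr(X_\infty\cap Y)+\textstyle\sum_x(q(x)-\eta)\Pr(X_x\cap Y)\ \ge\ q-2\eta .
\]
By~\eqref{eq:min}, Min keeps the probability of $O_J(c)$ at most
\[
\Pr(X_\infty)+\textstyle\sum_x(q(x)+\eta)\Pr(X_x)\ \le\ q+\eta .
\]
Since there are finitely many exits, both strategies have finite memory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:induction} with $J=[d]$ and error $\eps/2$. Both of its claims then concern $\En(c)\cap\Par$. Hence $|q-\val(v,c)|\le\eps/2$, and both strategies are $\eps$-optimal.
\end{proof}

As $K$ does not depend on $c$, one finite table approximates the whole value function.

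\begin{corollary}
For every rational $\eps>0$ one can compute $K$ such that, for all $v$ and $c$,
\[
\val(v,c)-\eps\ \le\ \val(v,\min(c,K\one))\ \le\ \val(v,c).
\]
\end{corollary}
\begin{proof}
Let $K$ be the largest constant of Lemma~\ref{lem:induction} for error $\eps/2$, over all $J$. Given $c$, put $J=\{j:c_j<K\}$, so that $\min(c,K\one)=\cred{c|_J}K$. By~\eqref{eq:incl}, the number $q$ for $(v,c|_J)$ satisfies $\val(v,c)\le q+\eps/2\le\val(v,\cred{c|_J}K)+\eps$. The other inequality is monotonicity.
\end{proof}

\section{Application to Termination Checking}

If all priorities are $0$, then $1-\val(v,c)$ is the \emph{termination value} of a VASS game, where termination means that some counter becomes negative. For an MDP, $\val(v,c)=0$ says that the system terminates almost surely under every scheduler. Approximation alone does not decide this, but the construction of Section~\ref{sec:approx} does.

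\begin{theorem}
Given a game, a vertex $v$ and a credit $c$, it is decidable whether $\val(v,c)=0$.
\end{theorem}
\begin{proof}
Call $(v,c)\in V\times\N^J$ \emph{positive} if $O_J(c)$ has positive value from $v$. We show by induction on $|J|$ that positivity is decidable, and that one can compute a $K$ such that $\val(v,\cred cK)>0$ for all positive pairs. The theorem is the case $J=[d]$.

For $J=\emptyset$, apply the Limit Theorem with an error smaller than every non-zero limit value. For $J\ne\emptyset$, let $L\ge1$ bound the constants for all sets $J\setminus\{j\}$.

Let $(v,c)$ be high, with $c_j\ge L$. If $(v,c|_{J\setminus\{j\}})$ is not positive then neither is $(v,c)$, by~\eqref{eq:incl}. If it is positive then $\val(v,\cred cL)>0$, so $(v,c)$ is positive as well.

For the low pairs, build $H$ with $q(x)=1$ for positive exits and $q(x)=0$ for the others. Choose $\eta$ smaller than every non-zero $h(v,c)$, and put $K=K_H+L$.

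Suppose that $h(v,c)=0$. By~\eqref{eq:min}, Min can ensure that $X_\infty$ and the positive exits have probability $0$. From any other exit she can make the objective of Max arbitrarily unlikely. So $(v,c)$ is not positive.

Suppose that $h(v,c)>0$. There is a $\gamma\in(0,1]$ such that Max succeeds with probability at least $\gamma$ from each of the finitely many positive exits $(v',c')$ with credit $\cred{c'}L$. By~\eqref{eq:max}, $\val(v,\cred cK)\ge\gamma\,(h(v,c)-\eta)>0$. So $(v,c)$ is positive.
\end{proof}

\section{Conclusion}

Values of stochastic energy games can be approximated in every dimension, and their vanishing is decidable. For large credit, the Slope Game yields exact values and a coNP-complete threshold problem.

We leave the complexity of approximation open. Each counter admitted in Section~\ref{sec:approx} turns a credit bound into the size of the next game, so our procedure is far from the 2EXPTIME lower bound. We also do not decide whether the value equals $1$ in the presence of a parity condition. Finally, one may give Min counters of her own. Without randomness such games are decidable only if each player has a single counter \cite{KS22}, which is the setting of \cite{HLMT13}. Our method does not cover the stochastic version of that case, because it relies on positional strategies for Min.

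\appendix
\section{Missing Proofs from Section~\ref{sec:proof}}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:np}}

Fix $S$. Call an edge $e\in D$ \emph{usable in $D$} if some $S$-pattern consists of copies of edges of $D$ and contains a copy of $e$.

\paragraph{Being unusable is in NP.}
Consider the following game without randomness, started at the source of $e$. At a random vertex, Min either picks an outgoing edge herself or lets Max pick one. Edges outside $D$ lead to a sink where Max loses. The effects are $(w|_S,-w|_S)$, so that non-negative counters mean a bounded $W_n|_S$. Max must also ensure that $e$ is taken infinitely often or that Min picks infinitely often. This is a parity condition with two priorities. By Fact~\ref{fact:det}, it suffices to show that $e$ is usable if and only if Max wins with some credit.

Given a pattern with a copy of $e$, Max stays in the pattern. Whenever he picks, he follows a shortest path in it that ends with this copy. Then $W_n|_S$ is bounded. If Min picks only finitely often, $e$ is taken infinitely often.

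Conversely, suppose that Max wins with credit $K\one$. Let $U$ be the set of vertices $(u,z)$ of the lift from which he can satisfy the parity condition while using only edges of $D$ and keeping $z$ in $[-K,K]^S$. This set is finite and non-empty. Consider the graph formed by the copies of edges of $D$ between vertices of $U$. It has no dead ends, and it contains all edges leaving its random vertices. So any of its bottom strongly connected components is a pattern. A winning strategy started in this component never leaves $U$, hence never leaves the component. If Min never picks, it must take a copy of $e$. Thus $e$ is usable.

\paragraph{Listing the moves of Max.}
To \emph{prune} $D$ means to delete edges one by one, each for one of two reasons:
\begin{itemize}
\item[(a)] it is unusable in the current set, or
\item[(b)] its priority is odd and is the largest in its strongly connected component of the current set.
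\end{itemize}
No edge of an even, $S$-confined end component $C\subseteq D$ is ever deleted.

Suppose that no further deletion is possible. Every remaining edge is usable, so it belongs to a strongly connected component $C$ of the remainder, and to a pattern whose projection is contained in $C$. Translates of patterns are patterns, and so is the union of two patterns with a common vertex. Start with one pattern over $C$. As long as its projection is not all of $C$, some uncovered edge of $C$ has a covered source, and we attach a translate of a pattern for that edge. This shows that $C$ is an $S$-confined end component. It is even by~(b).

\paragraph{Certificates.}
A certificate for $(D,S)$ consists of the following data:
\begin{itemize}
\item a pruning of $D$, with proofs for the deletions of type~(a), whose remainder is a union of vertex-disjoint end components $C_1,\dots,C_k$, where $k\ge0$;
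\item for each $j$, a slope $\lambda^j$ for $(C_j,S)$ with its potential, and a certificate for $(C_j,S_j)$, where $S_j=S\cup\{i:\lambda^j_i\ne0\}$.
\end{itemize}

If Min wins from $(D,S)$, we prune exhaustively. Each $C_j$ is then a legal move of Max, and she has a winning reply to it. Only the support of this reply outside $S$ matters, so by linear programming the slope and its potential can be chosen of polynomial size. By induction on $d-|S|$, a certificate exists.

Conversely, suppose that a certificate exists. Every legal move $C$ of Max lies in some $C_j$, and $\lambda^j$ is a slope for $(C,S)$ too. Min wins from $(C_j,S_j)$ by induction. She therefore wins from $(C,S_j)$, where Max has no more options.

The recursion has depth at most $d$, and the sets that occur at the same depth are disjoint. So certificates have polynomial size and can be checked in polynomial time.\qed

\subsection{Proof of Lemma~\ref{lem:min}}

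We use induction on $d-|S|$. Fix a strategy and an initial vertex, and lift the play to the $S$-lift, starting with $z=0$. On $B(D,S)$ the lifted play visits finitely many vertices, so the edges it takes infinitely often form a finite strongly connected graph. Almost surely, every random vertex of the lift that is visited infinitely often is left infinitely often by each of its edges. Hence, almost surely on $B(D,S)$, the set $\Inf$ is an even, $S$-confined end component contained in $D$. If there is no such component, we are done.

Otherwise fix one such $C$. It suffices to show that $B(D,S)\cap\{\Inf=C\}$ has probability $0$. Since $C$ is a legal move of Max, there is a slope $\lambda$ for $(C,S)$ such that Min wins from $(C,S')$, where $S'=S\cup\{i:\lambda_i\ne0\}$. With $\delta$ as in Definition~\ref{def:slope}, put
\[
Z_n=\sum_{k\le n,\ e_k\in C}\delta(e_k).
\]
The edges leaving a random vertex are either all in $C$ or all outside $C$. Therefore $Z_n$ is a supermartingale with bounded increments. For each $m$, the process stopped when it first falls below $-m$ is bounded from below, so it converges almost surely. It follows that $Z_n$ converges almost surely on the event that it is bounded from below.

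Consider a play in $B(D,S)\cap\{\Inf=C\}$. It takes finitely many edges outside $C$ and the potentials telescope, so $Z_n-\lambda\cdot W_n$ is bounded. In the sum $\lambda\cdot W_n=\sum_i\lambda_i(W_n)_i$, the terms with $i\in S$ are bounded. The other terms are bounded from below, because $\lambda_i\ge0$ and the play is in $\Lim$. Thus $Z_n$ is bounded from below, and for almost all such plays it converges. Then $\lambda\cdot W_n$ is bounded, and so is each of its terms. This means that $W_n|_{S'}$ is bounded.

Up to a null set, the event in question is therefore contained in $B(C,S')$, which has probability $0$ by the induction hypothesis.\qed

\subsection{Proof of Lemma~\ref{lem:max}}

Enumerate all sets $S$ and all $S$-patterns $R$ until the projection $C$ of $R$ is even, lies in $D$, and has no slope for $(C,S)$. The last condition is checked by linear programming. The search terminates because $D$ is good. Fix a vertex $v$ of $C$.

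We shall find a way to make all counters outside $S$ grow. It may disturb the counters in $S$, but only by a sublinear amount on average, and rollbacks in $R$ will repair this.

\paragraph{A profitable flow.}
A \emph{flow} is a function $f:C\to\Q_{\ge0}$ such that inflow equals outflow at every vertex, and the outflow of every random vertex is divided according to $P$. Its effect is $w(f)=\sum_ef(e)w(e)$. Consider the linear system
\[
f\text{ is a flow},\qquad w(f)_i=0\ \ (i\in S),\qquad w(f)_i\ge1\ \ (i\notin S).
\]
Use one non-negative variable for each edge of $C$ that leaves a vertex of Max, and one for the outflow of each random vertex of $C$. If the system is infeasible, Farkas' lemma gives multipliers $\varphi(u)$ for the conservation equations and $\lambda_i$ for the constraints on $w(f)$. They satisfy exactly the conditions of Definition~\ref{def:slope}. As there is no slope, the system has a rational solution $f$.

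Max \emph{walks in $R$} if he keeps track of a vertex of $R$ and chooses uniformly among the edges of $R$ that leave it. This defines a finite irreducible Markov chain. Let $t$ bound the expected time that it needs to get from any vertex of $R$ to any other. Its stationary edge frequencies project to a flow that is positive on all of $C$. This flow has effect $0$ on $S$, because the effect of a lifted edge is the difference between its endpoints.

Add a small multiple of this flow to $f$ and normalise. We may then assume that $f$ is positive on $C$, that it sums to $1$, and that $\mu=w(f)$ is zero on $S$ and positive outside $S$. Let $\sigma_f$ choose the edges of $C$ with probabilities proportional to $f$. It induces an irreducible chain with stationary edge frequencies $f$. By the ergodic theorem and bounded convergence,
\begin{equation}\label{eq:ergodic}
\Ex\,\|W_T-T\mu\|=o(T)\qquad\text{under }\sigma_f .
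\end{equation}

\paragraph{Rollbacks.}
Let $\Gamma$ be the finite symmetric set of all differences $z-z'$ such that $(u,z)$ and $(u,z')$ are vertices of $R$ for some $u$. Let $\Lambda\subseteq\Z^S$ be the group generated by $\Gamma$. There is a constant $a$ such that every $o\in\Lambda$ is a sum of at most $a\|o\|$ elements of $\Gamma$. Indeed, the coordinates of $o$ in a fixed basis of $\Lambda$ depend linearly on $o$, and each basis vector is a sum of elements of $\Gamma$.

For each vertex $u$ of $C$, fix a vertex $(u,z_u)$ of $R$. Every edge of $C$ from $u$ to $u'$ has a copy in $R$, so its effect on $S$ lies in $z_{u'}-z_u+\Lambda$. By summation, the same holds for every path in $C$ from $u$ to $u'$.

Max will describe the actual situation by a vertex $(u,z)$ of $R$ and an \emph{offset} $o\in\Lambda$. Here $u$ is the current vertex, and
\begin{equation}\label{eq:invariant}
z+o=z_v+W|_S,
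\end{equation}
where $W$ is the effect accumulated since the start at $v$. Walking in $R$ changes $z$ and leaves $o$ alone. A \emph{rollback} replaces $(u,z)$ by another vertex $(u,z')$ of $R$ and adds $z-z'$ to $o$. It happens only in the memory of Max, and it preserves~\eqref{eq:invariant}.

\paragraph{The strategy.}
Let $T\ge|C|$. Max repeats the following \emph{episode}, which starts in $v$.
\begin{enumerate}
\item He follows $\sigma_f$ for $T$ steps, ending in some vertex $u$. He sets $z=z_u$ and $o=z_v+W_T|_S-z_u$, which lies in $\Lambda$.
\item He writes $-o$ as a sum of at most $a\|o\|$ elements of $\Gamma$. For each summand $y-y'$, coming from vertices $(u',y)$ and $(u',y')$ of $R$, he walks in $R$ until he is at $(u',y)$ and then rolls back to $(u',y')$. Afterwards the offset is $0$.
\item He walks in $R$ until he is at $(v,z_v)$.
\end{enumerate}
An episode ends almost surely. It ends in $v$ and, by~\eqref{eq:invariant}, has effect $0$ on $S$. Since $\mu|_S=0$, the offset after Step~1 satisfies $\Ex\|o\|=o(T)$ by~\eqref{eq:ergodic}. Steps~2 and~3 thus have expected length at most $t\,(a\,\Ex\|o\|+1)=o(T)$. The expected effect of an episode is therefore $T\mu+o(T)$, which is positive outside $S$ if $T$ is large enough. We find such a $T$ by trying successive values, since the expected effect can be computed by linear algebra.

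For fixed $T$ only finitely many offsets occur, so the strategy has finite memory. We let the memory include the effect on $S$ since the start of the current episode. The strategy induces a finite irreducible Markov chain. As $T\ge|C|$, every edge of $C$ has positive probability of occurring in Step~1. Hence $\Inf=C$ almost surely, and $\Par$ holds because $C$ is even.

\paragraph{The credit.}
The vector $W_n|_S$ is determined by the state of the chain, so it is surely bounded by a computable constant. Let $i\notin S$. The mean effect $m$ per step on counter $i$ is positive, being the expected effect of an episode divided by its expected length. By solving the Poisson equation of the chain we obtain a rational function $\psi$ on its states $s_n$ such that
\[
M_n=(W_n)_i-nm+\psi(s_n)-\psi(s_0)
\]
is a martingale. Let $b>0$ bound its increments and all differences between values of $\psi$. If $(W_n)_i<-K$ then $M_n<-(nm+K-b)$. For $K\ge b$, Azuma's inequality gives
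\[
\Pr\bigl(\exists n:(W_n)_i<-K\bigr)\ \le\ \sum_{n\ge1}e^{-(nm+K-b)^2/(2nb^2)}\ \le\ e^{-m(K-b)/b^2}\sum_{n\ge1}e^{-nm^2/(2b^2)} .
\]
The last series is geometric, so one can compute a $K$ that makes the bound at most $\eps/d$. Taking the largest $K$ over all counters, we obtain $\En(K\one)$ with probability at least $1-\eps$. Thus the strategy is safe from $v$.\qed

\end{document}
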